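\documentclass[12pt,draftclsnofoot,onecolumn,romanappendices]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
\newcommand{\bDel}{\boldsymbol{\Delta}}

\begin{document}

\title{Coded Caching Makes the Massive MISO Downlink Interference-Free at Every SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vector coded caching shows that receiver caches can multiply the finite-SNR throughput of a multi-antenna downlink. We determine the largest gain that any scheme can obtain in the large-system limit. An $L$-antenna base station with total power $P$ serves $K$ users over an ergodic Rayleigh fading channel with perfect channel knowledge, and each user caches a fraction $\gamma$ of the library. For every fixed $P>0$ and $\gamma\in(0,1)$, as $K$ and $L$ grow in any manner, the capacity per user, not counting cached bits, is
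\[
\ln\Big(1+P\big(1+\sqrt{L/K}\,\big)^2\Big)+o(1).
\]
The converse allows arbitrary placement and arbitrary codes. The limit does not depend on the cache fraction or on the number of files. Thus $K$ different files can be delivered as fast as one common file, with no loss from interference or from sharing the power. The scheme is a nonlinear form of interference alignment, in which all coded messages jointly select one beam. We prove that superposition of linearly precoded codewords, with or without XORs, falls short by an unbounded factor. We also obtain the exact gain over the optimal cacheless downlink, which behaves as $K/L$ when users greatly outnumber antennas. The scheme needs files and delays that are exponential in $K$.
\end{abstract}

\begin{IEEEkeywords}
Coded caching, ergodic capacity, interference alignment, massive MIMO, random matrix analysis.
\end{IEEEkeywords}

\section{Introduction}

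\IEEEPARstart{C}{oded} caching, introduced by Maddah-Ali and Niesen~\cite{MN}, turns receiver memory into multicast opportunities. When each of $K$ users stores a fraction $\gamma$ of a library, one XOR can serve $K\gamma+1$ users who want different files. With $L$ transmit antennas, zero-forcing raises the degrees of freedom (DoF) to $\min\{K,K\gamma+L\}$~\cite{multiserver,NMA}. Hachem, Niesen and Diggavi~\cite{HND} used interference alignment to characterize, within a constant factor, the DoF of networks with several cache-aided transmitters. In their scheme, if $\gamma$ is fixed, a fixed number of transmitters gives every user a constant fraction of one DoF. These statements concern the limit of infinite signal-to-noise ratio (SNR).

At finite SNR, the streams also compete for power. Work in this regime has analyzed and optimized particular schemes, based on multicasting~\cite{Ngo}, zero-forcing~\cite{SCK,Bergel} and multicast beamforming~\cite{Tolli}. Zhao, Bazco-Nogueras and Elia~\cite{ZBE} analyzed the vector coded caching scheme of~\cite{LE} in the large-antenna limit. They found that it multiplies the throughput of optimized linear precoders several times at moderate SNR, and~\cite{ZE} extends this conclusion to multi-antenna receivers and unequal path losses.

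The question behind~\cite{ZBE} is how much throughput caches can add when the antennas and the SNR are given. The analysis of a particular scheme gives a lower bound on the answer. A complete answer requires the capacity of the cache-aided multiple-input single-output (MISO) broadcast channel at finite SNR. To our knowledge, this capacity has not been determined, even for large systems.

We determine it in the large-system limit. With total power $P$ and unit noise, no transmitted signal can give the $K$ users an average received SNR much above $P(1+\sqrt{L/K})^2$, a value set by the largest singular value of the channel matrix. We show that, for any fixed $\gamma>0$, every user can simultaneously attain the capacity of an interference-free Gaussian channel with this SNR. For comparison, a scheme that sends a separately precoded stream to each user, as vector coded caching does, is limited to an SNR of about $PL/K$ per user. When $K\gg L$, its total throughput is at most about $LP$, whereas the capacity is about $K\ln(1+P)$.

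In our scheme, the caches reduce the $K$ requests to $\lceil1/\gamma\rceil$ multicast messages at a time. The transmitter does not add these messages. It keeps one beam for every possible \emph{tuple} of message symbols, and puts all its power on the beam of the actual tuple. It does so in several slots, which are chosen according to their fading states. In the chosen slots, the way in which a beam's gain changes at a user depends only on that user's own symbol. All the other messages affect the user through a single bounded offset, whose cost is spread over the slots.

Several ingredients come from earlier work. Matching slots by their quantized fading states is the ergodic alignment of Nazer, Gastpar, Jafar and Vishwanath~\cite{NGJV}, which gives each user of an interference channel at least half of its interference-free rate. Our pattern of a uniform offset plus a user-dependent shift follows private information retrieval~\cite{Chor,Shah}, whose link to alignment was observed by Sun and Jafar~\cite{SunJafar}. Sending information through the index of an antenna is spatial modulation~\cite{Mesleh}, and Khandani~\cite{Khandani} showed that Rayleigh gains can act as a Gaussian codebook on a single link. The caching layer is a variant of that of Yan, Cheng, Tang and Chen~\cite{Yan}, and we separate it from the physical layer as in~\cite{HND}. What is new is the alignment of a jointly selected beam, which lets every group use the entire transmitted energy, and the capacity theorem that follows from it.

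Our result is a fundamental limit. It treats channel state information (CSI) as perfect and free, and it places no limit on file size or delay. It therefore does not replace the practical analysis in~\cite{ZBE}, which constrains the file size and charges for CSI.

\subsubsection*{Structure of Paper and Current Contributions}
Section~\ref{sec:model} describes the model and the scheme. Section~\ref{sec:capacity} gives an achievable rate (Theorem~\ref{thm:ach}) and a converse (Theorem~\ref{thm:conv}) for finite systems. It then shows that they meet in large systems, which is our main result (Theorem~\ref{thm:main}). Section~\ref{sec:gain} derives the exact gain over the best cacheless system (Corollary~\ref{cor:gain}) and an upper bound for linearly precoded schemes (Theorem~\ref{thm:add}). Section~\ref{sec:num} evaluates the formulas, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

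\emph{Notations:} We write $[n]=\{1,\dots,n\}$, and $\Zb_q$ for the integers modulo $q$. The symbols $(\cdot)^T$, $(\cdot)^*$, $(\cdot)^H$ and $(\cdot)^\dagger$ denote the transpose, conjugate, conjugate transpose and pseudo-inverse. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, and $\sigma_i(\cdot)$ is the $i$-th largest singular value. Rates and entropies are in nats.

\section{System Model and Problem Description}\label{sec:model}

\subsection{System Model}

A base station (BS) with $L$ antennas serves $K$ single-antenna users. In slot $t\in[\tau]$, user $k$ receives
\begin{equation}
y_k(t)={\bf h}_k^T(t){\bf x}(t)+z_k(t),
\end{equation}
where the noise samples are i.i.d.\ $\CN(0,1)$. The matrix ${\bf H}(t)\in\Cb^{K\times L}$ with rows ${\bf h}_k^T(t)$ has i.i.d.\ $\CN(0,1)$ entries. It is constant over blocks of $T_c\ge1$ slots and independent across blocks. We write $\Hs=({\bf H}(1),\dots,{\bf H}(\tau))$.

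The library consists of $N$ independent files $W_1,\dots,W_N$, each uniform on $\{0,1\}^F$. Before the requests and channels are known, user $k$ stores an arbitrary function $Z_k$ of the library, of at most $\gamma NF$ bits. User $k$ then requests $W_{d_k}$, and the demand ${\bf d}\in[N]^K$ is revealed to everyone.

The input ${\bf x}(t)$ is any function of the library, the demand and ${\bf H}(1),\dots,{\bf H}(t)$. For every demand it must satisfy
\begin{equation}\label{eq:power}
\sum\nolimits_{t=1}^{\tau}\Eb\{\|{\bf x}(t)\|^2\}\le \tau P .
\end{equation}
User $k$ decodes from its received signal, $Z_k$, ${\bf d}$ and $\Hs$. The terminals may share a random seed $\omega$, independent of the files, channels and noise.

\begin{definition}[Effective capacity and effective gain]
A rate $R$ is achievable if there is a sequence of codes with $\tau\to\infty$ and $F\ln2/\tau\to R$ whose error probability, maximized over demands and users, tends to zero. The effective capacity per user is
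\[
\Cc(\gamma)\triangleq(1-\gamma)\sup\{R: R\text{ is achievable}\}.
\]
The effective gain is $\mathcal G^\star\triangleq\Cc(\gamma)/\Cc(0)$, with all other parameters held equal.
\end{definition}

The factor $1-\gamma$ removes the local caching gain, which~\cite{ZBE} also excludes. The total throughput is $K\Cc(\gamma)$.

\subsection{From Requests to Multicast Groups}\label{sec:cache}

Let $\gamma\in(0,1)$, and set
\[
S\triangleq\lceil1/\gamma\rceil\ge2,\qquad \theta\triangleq\frac{\gamma S-1}{S-1}\in[0,1).
\]

\subsubsection{Placement Phase}
Each file $W_i$ consists of $S^K$ subfiles $W_i^{\bf u}$, ${\bf u}\in\Zb_S^K$, of $f$ bits each, and of a common part of $\lfloor\theta S^Kf/(1-\theta)\rfloor$ bits. User $k$ stores all common parts and all subfiles with $u_k=0$. The stored fraction is at most $\theta+(1-\theta)/S=\gamma$, and it tends to $\gamma$ as $f\to\infty$.

\subsubsection{Delivery Phase}
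There is one stage for every pair $({\bf a},c)$ with ${\bf a}\in\Zb_S^K$, $a_1=0$ and $c\in\Zb_S\setminus\{0\}$. In this stage, user $k$ belongs to group $a_k$. The message for group $s\in\Zb_S$ is
\begin{equation}\label{eq:xor}
X_s=\bigoplus_{k:\,a_k=s}W_{d_k}^{\,{\bf a}-s{\bf 1}+c\,{\bf e}_k},
\end{equation}
where ${\bf 1}$ is the all-one vector, ${\bf e}_k$ is the $k$-th unit vector, and an empty XOR is zero.

The label of the $k$-th term in~\eqref{eq:xor} is zero at every other member of group $s$. Hence each member $k$ can cancel all terms but its own, and obtains the subfile with label ${\bf a}-a_k{\bf 1}+c\,{\bf e}_k$. Every label ${\bf u}$ with $u_k\ne0$ arises in this way: take $c=u_k$, ${\bf w}={\bf u}-c\,{\bf e}_k$ and ${\bf a}={\bf w}-w_1{\bf 1}$. So every user recovers its file.

There are $(S-1)S^{K-1}$ stages, and $(S-1)S^{K-1}f/F\to1-\gamma$ as $f\to\infty$. This proves the following reduction.

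\begin{lemma}\label{lem:reduce}
Suppose that, for every assignment of the users to $S$ groups, the BS can send one message to each group at rate $r$ per group, within the power constraint and with vanishing maximal error probability. Then $\Cc(\gamma)\ge r$.
\end{lemma}

\subsection{Aligned Beam Selection for the Physical Layer}\label{sec:phy}

We now fix a stage, and begin with an idealized example.

\begin{example}\label{ex}
Suppose that group $s$ wants one bit $m_s$, and that there are $2^S$ antennas, indexed by the tuples ${\bf m}=(m_s)_{s\in\Zb_S}$. Suppose also that two slots have channels related by
\[
h_{k,{\bf m}}(2)=(-1)^{m_{a_k}}\,h_{k,{\bf m}}(1)\qquad\text{for all $k$ and all ${\bf m}$}.
\]
This relation preserves the fading distribution, and it does not involve the actual data. In both slots the BS sends $\sqrt P$ from the single antenna indexed by the actual bits. Apart from noise, a user in group $s$ receives $\sqrt P\,h$ and $(-1)^{m_s}\sqrt P\,h$, where $h\sim\CN(0,1)$. Thus every user sees differential modulation of its own bit at the full power $P$, however many groups and users there are.
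\end{example}

The general scheme replaces the sign change by a permutation of quantization cells, the two slots by $n$ slots, and the antennas by beams.

\emph{Quantizer.} Fix integers $b\ge2$ and $n\ge1$, and let
\[
q\triangleq b^2,\qquad D\triangleq q^{nS}.
\]
For $g\sim\CN(0,1)$, divide the real axis and the imaginary axis into $b$ equally likely intervals each. Label the resulting $q$ cells arbitrarily by $\Zb_q$, and let $\kappa(g)$ be the label of the cell that contains $g$. The mean-square quantization error satisfies
\begin{equation}\label{eq:delta}
\delta_b\triangleq\Eb\big\{|g-\Eb\{g\,|\,\kappa(g)\}|^2\big\}\le\frac{2+\sqrt{2\ln b}}{b},
\end{equation}
as shown in Appendix~\ref{app:ach}.

\begin{definition}[Beam family]\label{def:beam}
A beam family with gain $\lambda>0$ and availability $p>0$ is a rule that takes ${\bf H}$ and fresh randomness from the seed. It either declares the slot idle or returns a matrix ${\bf V}\in\Cb^{L\times D}$, and it has the following properties.
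\begin{enumerate}
\item The slot is non-idle with probability $p$.
\item Given that the slot is non-idle, ${\bf G}\triangleq{\bf HV}$ has i.i.d.\ $\CN(0,1)$ entries.
\item Every column ${\bf v}$ of ${\bf V}$ satisfies $\|{\bf v}\|^2\le w({\bf Hv})$, where $w:\Cb^K\to[0,\infty)$ is a fixed function with $\Eb\{w({\bf g})\}=1/\lambda$ for ${\bf g}\sim\CN({\bf 0},{\bf I}_K)$.
\end{enumerate}
\end{definition}

If $D\le L$, the first $D$ antennas form a beam family with $\lambda=p=1$ and $w\equiv1$.

The \emph{state} of a non-idle slot is $\kappa({\bf G})$, where $\kappa$ is applied to each entry. The state is uniform on $\Ac\triangleq\Zb_q^{K\times D}$.

\emph{Frames.} Index the $D$ columns of ${\bf V}$ by the tuples ${\bf m}=({\bf m}_s)_{s\in\Zb_S}$, where ${\bf m}_s=(m_{s,1},\dots,m_{s,n})\in\Zb_q^n$. Define $\bDel_1,\dots,\bDel_n\in\Ac$ by
\begin{equation}\label{eq:shift}
\bDel_i[k,{\bf m}]\triangleq m_{a_k,i}.
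\end{equation}
These matrices depend on the grouping but not on the data.

The message of group $s$ is encoded into a codeword ${\bf m}_s(1),\dots,{\bf m}_s(J)$ over the alphabet $\Zb_q^n$. Frame $j\in[J]$ carries the tuple ${\bf m}(j)=({\bf m}_s(j))_{s\in\Zb_S}$. The seed supplies independent matrices $\bXi_1,\dots,\bXi_J$, each uniform on $\Ac$. Frame $j$ occupies $n$ slots, whose states are
\begin{equation}\label{eq:states}
\bXi_j+\bDel_1,\ \dots,\ \bXi_j+\bDel_n .
\end{equation}
In each of these slots the BS transmits
\begin{equation}\label{eq:tx}
{\bf x}=\sqrt{\lambda P}\;{\bf v}_{{\bf m}(j)},
\end{equation}
where ${\bf v}_{{\bf m}(j)}$ is column ${\bf m}(j)$ of that slot's matrix ${\bf V}$.

\emph{Schedule.} Order the pairs $(j,i)\in[J]\times[n]$ lexicographically. The $\ell$-th non-idle slot with state ${\bf A}$ is given to the $\ell$-th pair with $\bXi_j+\bDel_i={\bf A}$, if there is one. The BS is silent in all other slots. This rule is causal, and every user can reproduce it.

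\section{Analysis of the Effective Capacity}\label{sec:capacity}

\subsection{Achievable Rate}

By~\eqref{eq:shift} and~\eqref{eq:states}, the gain of the selected beam at user $k$, in slot $i$ of frame $j$, lies in the cell
\begin{equation}\label{eq:key}
\bXi_j[k,{\bf m}(j)]+m_{a_k,i}(j).
\end{equation}
The other groups influence only the first term. This term is the same in all $n$ slots, and it is uniform whatever the messages are. The next theorem quantifies its cost.

\begin{theorem}\label{thm:ach}
Let $\gamma\in(0,1)$, $b\ge2$ and $n\ge1$, and define
\begin{equation}\label{eq:r}
r(\rho)\triangleq\ln\frac{1+\rho}{1+\rho\,\delta_b}-\frac{\ln q}{n}.
\end{equation}
If there is a family of $D=q^{nS}$ beams with gain $\lambda$ and availability $p$, then $\Cc(\gamma)\ge p\,r(\lambda P)$. In particular, if $L\ge D$, then $\Cc(\gamma)\ge r(P)$ for all $K$, $N$ and $T_c$.
\end{theorem}
\begin{proof}
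See Appendix~\ref{app:ach}.
\end{proof}

\begin{coro}\label{cor:anyK}
For every $P>0$ and $\varepsilon>0$ there is a constant $A$ such that, whenever $\gamma\ln L\ge A$,
\[
\Cc(\gamma)\ge\ln(1+P)-\varepsilon
\]
for every number of users.
\end{coro}
\begin{proof}
Choose $b$ with $P\delta_b\le\varepsilon/2$, and then $n$ with $(\ln q)/n\le\varepsilon/2$. Since $S\le2/\gamma$, the constant $A=2n\ln q$ ensures $L\ge D$.
\end{proof}

\subsection{Beams at the Edge of the Spectrum}

Selecting single antennas gives no beamforming gain. We recover this gain by drawing the beams from the strongest singular directions of the channel.

\begin{lemma}\label{lem:edge}
If $D\le\min\{K,L\}$, then for every $\lambda>0$ there is a beam family with gain $\lambda$ and availability $p=\Pr\{\sigma_D^2({\bf H})\ge\lambda K\}$.
\end{lemma}
\begin{proof}
Let $\mathcal E\subseteq\Cb^K$ be the span of the $D$ leading left singular vectors of ${\bf H}$, which is almost surely well defined. Multiplying ${\bf H}$ on the left by a fixed unitary matrix preserves its law and its singular values, and rotates $\mathcal E$. Hence $\mathcal E$ is a uniformly distributed $D$-dimensional subspace, independent of the singular values.

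The column span of a $K\times D$ matrix with i.i.d.\ $\CN(0,1)$ entries is also uniformly distributed. Use the seed to draw ${\bf G}$ from the conditional law of such a matrix given that its span is $\mathcal E$. Then ${\bf G}$ has i.i.d.\ $\CN(0,1)$ entries and is independent of the singular values of ${\bf H}$.

Declare the slot idle if $\sigma_D^2({\bf H})<\lambda K$, and otherwise return ${\bf V}={\bf H}^\dagger{\bf G}$. The columns of ${\bf G}$ lie in $\mathcal E$, so ${\bf HV}={\bf G}$, and each column of ${\bf V}$ satisfies $\|{\bf v}\|^2\le\|{\bf Hv}\|^2/\sigma_D^2({\bf H})$. Definition~\ref{def:beam} therefore holds with $w({\bf g})=\|{\bf g}\|^2/(\lambda K)$.
\end{proof}

\subsection{Converse}

\begin{theorem}\label{thm:conv}
For all $K,L,N,T_c$, all $P>0$ and all $\gamma\in[0,1)$,
\begin{equation}\label{eq:conv}
\Cc(\gamma)\le\ln\Big(1+P\big(1+\sqrt{L/K}\,\big)^2\Big)+\frac{\sqrt\pi}{\sqrt K+\sqrt L}.
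\end{equation}
The bound also holds if the BS knows all channels in advance. For $N\ge K$, it also holds if only demands with distinct requests must be served.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:conv}.
\end{proof}

\subsection{The Large-System Capacity}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Fix $P>0$. Along any sequence of parameters $(K,L,N,T_c,\gamma)$ with $\gamma\in(0,1)$ and $\gamma\ln\min\{K,L\}\to\infty$,
\begin{equation}\label{eq:main}
\Cc(\gamma)=\ln\Big(1+P\big(1+\sqrt{L/K}\,\big)^2\Big)+o(1).
\end{equation}
In particular, \eqref{eq:main} holds for every fixed $\gamma\in(0,1)$ as $K,L\to\infty$ in any manner.
\end{theorem}
\begin{proof}
Let $M=\min\{K,L\}$ and $\nu=\gamma\ln M$. Both tend to infinity, so Theorem~\ref{thm:conv} gives the upper bound. For the lower bound, choose
\[
b=\lceil\nu\rceil,\qquad n=\Big\lfloor\frac{\ln M}{2S\ln q}\Big\rfloor\ge\Big\lfloor\frac{\nu}{8\ln b}\Big\rfloor,
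\]
where the inequality uses $S\le2/\gamma$. Then $D\le\sqrt M$, $\delta_b\to0$ and $(\ln q)/n\to0$. Hence $r(\rho)\to\ln(1+\rho)$ for every fixed $\rho$. It suffices to prove the lower bound along subsequences on which $L/K\to\beta\in[0,\infty]$.

\emph{Case $\beta=0$.} Since $D\le L$, Theorem~\ref{thm:ach} gives $\Cc(\gamma)\ge r(P)\to\ln(1+P)$, as required.

\emph{Case $0<\beta<\infty$.} By the Mar\v{c}enko--Pastur theorem~\cite{TV}, the empirical eigenvalue distribution of ${\bf HH}^H/K$ converges in probability to a law whose support has right endpoint $(1+\sqrt\beta)^2$. Fix $0<\lambda<(1+\sqrt\beta)^2$. With probability tending to one, a fixed positive fraction of the $K$ eigenvalues exceed $\lambda$. As $D\le\sqrt K$, the availability in Lemma~\ref{lem:edge} tends to one. Theorem~\ref{thm:ach} gives $\liminf\Cc(\gamma)\ge\ln(1+\lambda P)$. Now let $\lambda$ increase to $(1+\sqrt\beta)^2$.

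\emph{Case $\beta=\infty$.} Here zero-forcing suffices. Every user stores the first $\lfloor\gamma F\rfloor$ bits of each file. The BS sends the remaining bits with ${\bf x}=\sqrt{P(L-K)/K}\,{\bf H}^\dagger{\bf s}$, where ${\bf s}$ contains the symbols of $K$ unit-power codewords. This satisfies~\eqref{eq:power}, because $\Eb\{({\bf HH}^H)^{-1}\}={\bf I}_K/(L-K)$~\cite{TV}. Thus $\Cc(\gamma)\ge\ln(1+P(L/K-1))$, which differs from the logarithm in~\eqref{eq:main} by $o(1)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} includes $N=1$, where all users want the same file. Delivering $K$ different files is therefore asymptotically as fast as multicasting one file with the best possible transmitter.
\end{remark}

\section{Gains over Cacheless and Linearly Precoded Systems}\label{sec:gain}

In this section we assume $N\ge K$.

\subsection{Effective Gain over Cacheless MISO Systems}

We compare with the capacity of the cacheless system, so the baseline may use dirty-paper coding and power control. Define
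\begin{align}
\varphi&\triangleq\frac14\Big(\sqrt{1+P(1+\sqrt\beta)^2}-\sqrt{1+P(1-\sqrt\beta)^2}\Big)^2,\notag\\
C_0(\beta,P)&\triangleq\beta\ln(1+P-\varphi)+\ln(1+\beta P-\varphi)-\varphi/P .\label{eq:C0}
\end{align}
This is the spectral-efficiency formula of Verd\'u and Shamai~\cite{VS,TV}.

\begin{coro}\label{cor:gain}
Under the assumptions of Theorem~\ref{thm:main}, if $L/K\to\beta\in(0,\infty)$, then
\begin{equation}\label{eq:gain}
\mathcal G^\star\longrightarrow\frac{\ln\big(1+P(1+\sqrt\beta)^2\big)}{C_0(\beta,P)} .
\end{equation}
For every fixed $P$, this limit is $(1+o(1))/\beta$ as $\beta\to0$.
\end{coro}
\begin{proof}
Appendix~\ref{app:zero} shows that $\Cc(0)\to C_0(\beta,P)$. Together with Theorem~\ref{thm:main}, this gives~\eqref{eq:gain}. As $\beta\to0$, we have $\varphi=\beta P^2/(1+P)+O(\beta^2)$, and hence $C_0(\beta,P)=\beta\ln(1+P)+O(\beta^2)$.
\end{proof}

\subsection{The Limit of Linear Precoding}

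We next show that better precoders cannot close the gap between earlier schemes and~\eqref{eq:main}.

\begin{definition}[Additive codes]
Let $g\in[K]$. A code is $g$-additive if each user stores at most $\gamma F$ uncoded bits of each file, and nothing else, and if for distinct requests
\[
{\bf x}(t)=\sum_{\Tc\subseteq[K],\ 1\le|\Tc|\le g}{\bf x}_\Tc(t).
\]
Here ${\bf x}_\Tc(t)$ depends on the library only through the files requested by the users in $\Tc$, and $\Eb\{{\bf x}_\Tc(t){\bf x}_{\Tc'}^H(t)\,|\,\Hs\}={\bf 0}$ for $\Tc\ne\Tc'$.
\end{definition}

The last condition holds when each message has its own zero-mean random codebook, drawn from the seed, and the codewords are linearly precoded. The precoders may depend on all the channels and may act across slots. With such codebooks, vector coded caching~\cite{ZBE} is $1$-additive. Schemes that precode XORs for $K\gamma+1$ users, such as those in~\cite{HND,SCK,Tolli}, are $(K\gamma+1)$-additive.

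\begin{theorem}\label{thm:add}
Let $\alpha_g\triangleq\sqrt L+\sqrt g+\sqrt{\ln\binom Kg}$. Every rate $R$ that is achievable with $g$-additive codes satisfies
\begin{equation}\label{eq:add}
(1-\gamma)R\le\ln\Big(1+\frac{P\alpha_g^2}{K}\Big)+\frac{\sqrt\pi}{\alpha_g}.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:conv}.
\end{proof}

Let $K,L\to\infty$ with $L/K\to\beta<\infty$ and $\gamma$ fixed. For $g=1$, the bound~\eqref{eq:add} tends to $\ln(1+\beta P)$. For $g/K\to\gamma$, it tends to
\begin{equation}\label{eq:addlim}
\ln\Big(1+P\big(\sqrt\beta+\sqrt\gamma+\sqrt{H_{\rm b}(\gamma)}\,\big)^2\Big),
\end{equation}
where $H_{\rm b}$ is the binary entropy function. This is strictly below the capacity whenever $\gamma\le1/8$. For $\beta=0$ and small $\gamma$ it is $O(P\gamma\ln(1/\gamma))$, while the capacity is $\ln(1+P)$. The ratio between the capacity and the best rate of these schemes is thus unbounded at every fixed SNR.

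\section{Numerical Results}\label{sec:num}

Table~\ref{tab} evaluates the large-system formulas at $P=10$~dB and $\gamma=0.01$. Of its columns, only the bound for precoded XORs depends on $\gamma$. Caches add little when antennas outnumber users. As the load $K/L$ grows, the cacheless rate tends to zero, while the cache-aided capacity stays above $\ln(1+P)\approx2.40$.

\begin{table}[h]
\centering
\caption{Large-system rates per user, in nats per slot}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$K/L$ & Cacheless & Bound for vector & Bound for precoded & Capacity & Gain\\
 & capacity \eqref{eq:C0} & coded caching & XORs \eqref{eq:addlim} & \eqref{eq:main} & \eqref{eq:gain}\\
\hline
$1/4$ & 3.58 & 3.71 & 4.02 & 4.51 & 1.26\\
$1$ & 1.89 & 2.40 & 2.94 & 3.71 & 1.97\\
$4$ & 0.572 & 1.25 & 2.08 & 3.16 & 5.52\\
$16$ & 0.148 & 0.486 & 1.49 & 2.81 & 19.0\\
\hline
\end{tabular}
\end{table}

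These values are limits, not predictions for arrays of present-day size. Our scheme uses $q^{nS}$ beams, so its convergence in $L$ is only logarithmic. It also uses $S^K$ subfiles and waits for each of $q^{KD}$ states to occur many times.

\section{Conclusions}\label{sec:concl}

We have determined the ergodic capacity of the cache-aided Rayleigh MISO downlink at every SNR, in the limit of many users and antennas. Any fixed cache fraction removes both interference and the division of power among users. For small caches, linearly precoded codewords cannot attain this limit, but a beam selected jointly by all messages can.

Three questions remain open. The first is whether the condition $\gamma\ln\min\{K,L\}\to\infty$ can be weakened, and in particular whether a number of antennas polynomial in $1/\gamma$ suffices at fixed SNR. The second is the capacity when the number of distinct cache contents is fixed, as it is in~\cite{ZBE}. The third is how much of the gain survives a limit on the delay or a cost for CSI.

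\appendices

\section{Proof of Theorem~\ref{thm:ach}}\label{app:ach}

By Lemma~\ref{lem:reduce}, it suffices to analyze one stage. We may assume $T_c=1$. For larger $T_c$, split each message into $T_c$ parts and run $T_c$ copies of the scheme, each using one fixed position in every fading block. Each copy sees i.i.d.\ fading, and a union bound controls the errors.

Put $\rho=\lambda P$, and assume $r(\rho)>0$, since otherwise there is nothing to prove. Fix $\varepsilon>0$, and give the stage
\[
\tau_0=\lceil(1+\varepsilon)nJ/p\rceil
\]
slots. All parameters except $J$ are fixed, and $J\to\infty$. We fix arbitrary values of the $S$ messages, so that the tuples ${\bf m}(j)$ are deterministic. We first analyze an ideal transmission, which has no deadline and no energy budget. Almost surely it gives a slot to every pair $(j,i)$.

\subsection{The Channel Seen by One User}

Let ${\bf G}_{j,i}$ be the matrix ${\bf HV}$ in the slot given to $(j,i)$. Condition on all $\bXi_j$, on which slots are idle, and on the states of all other slots. This determines the schedule.

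The slots are i.i.d.\ and independent of the $\bXi_j$. Under this conditioning, the matrices ${\bf G}_{j,i}$ are therefore independent, and ${\bf G}_{j,i}$ is an i.i.d.\ Gaussian matrix conditioned on having state $\bXi_j+\bDel_i$. This conditional law depends only on the $\bXi_j$, so it is also the law given the $\bXi_j$ alone. A state restricts each entry separately. Hence each entry of ${\bf G}_{j,i}$ is a $\CN(0,1)$ variable conditioned on its own cell. The noise is independent of all these variables.

Fix a user $k$ in group $s$. The variables $\xi_j=\bXi_j[k,{\bf m}(j)]$ are i.i.d.\ and uniform on $\Zb_q$. By~\eqref{eq:tx} and~\eqref{eq:key}, the user's observations are distributed as the outputs of the following memoryless channel, with inputs ${\bf m}_s(1),\dots,{\bf m}_s(J)$.

\begin{quote}
On input $\boldsymbol\mu\in\Zb_q^n$, draw $\xi$ uniformly from $\Zb_q$. Then draw $g_1,\dots,g_n$ independently, with $g_i$ a $\CN(0,1)$ variable conditioned on $\kappa(g_i)=\xi+\mu_i$. Output $y_i=\sqrt\rho\,g_i+z_i$ for $i\in[n]$.
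\end{quote}

This channel is the same for all users, and it does not depend on the messages of the other groups.

\subsection{Mutual Information}

Let $\boldsymbol\mu$ be uniform, and put $c_i=\xi+\mu_i$. The $c_i$ are i.i.d.\ and uniform. Thus the triples $(c_i,g_i,y_i)$ are i.i.d., with $g_i\sim\CN(0,1)$ and $c_i=\kappa(g_i)$. The output ${\bf y}$ depends on $(\boldsymbol\mu,\xi)$ only through $(c_1,\dots,c_n)$. Therefore
\[
I(\boldsymbol\mu;{\bf y})=I(\boldsymbol\mu,\xi;{\bf y})-I(\xi;{\bf y}\,|\,\boldsymbol\mu)\ge nI(c_1;y_1)-\ln q .
\]
Since $y_1\sim\CN(0,1+\rho)$, we have $h(y_1)=\ln(\pi e(1+\rho))$. The mean-square error in estimating $y_1$ from $c_1$ is $1+\rho\delta_b$, so $h(y_1|c_1)\le\ln(\pi e(1+\rho\delta_b))$. It follows that
\[
I(\boldsymbol\mu;{\bf y})\ge n\,r(\rho).
\]

Fix $0<r'<r(\rho)$. By the channel coding theorem, there are codes of length $J$ for this channel that carry $\lfloor nJr'/\ln2\rfloor$ bits with maximal error probability tending to zero. Every group uses such a code. By a union bound, all $K$ users decode the ideal transmission with probability tending to one.

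\subsection{Deadline and Energy}

Fix ${\bf A}\in\Ac$. The number of pairs that require state ${\bf A}$ is a sum of $J$ i.i.d.\ bounded variables, each with mean $n/|\Ac|$. The number of non-idle slots with state ${\bf A}$ among the first $\tau_0$ slots is binomial, with mean at least $(1+\varepsilon)nJ/|\Ac|$. The set $\Ac$ is finite. By the law of large numbers, all pairs are served within $\tau_0$ slots with probability tending to one.

Let ${\bf g}_{j,i}$ be column ${\bf m}(j)$ of ${\bf G}_{j,i}$. The total energy is at most
\[
\lambda P\sum\nolimits_{i=1}^n\sum\nolimits_{j=1}^Jw({\bf g}_{j,i}).
\]
For each fixed $i$, the states $\bXi_j+\bDel_i$ are i.i.d.\ and uniform, so the vectors ${\bf g}_{j,i}$, $j\in[J]$, are i.i.d.\ $\CN({\bf 0},{\bf I}_K)$. The displayed quantity divided by $nJ$ therefore tends to $P$ in probability. Since $\tau_0\ge(1+\varepsilon)nJ$, it is at most $\tau_0P$ with probability tending to one. Both estimates are uniform in the messages.

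The actual BS follows the ideal transmission, but stops after slot $\tau_0$, or as soon as the next transmission would bring its energy above $\tau_0P$. It always meets the power constraint, and it agrees with the ideal transmission with probability tending to one. Each group thus obtains the rate $pr'/(1+\varepsilon)$. Letting $r'\to r(\rho)$ and $\varepsilon\to0$ proves the theorem.\qed

The seed can be removed from this scheme. The energy constraint holds for every value of the seed, and the sum of the error probabilities over all demands and users tends to zero. Some fixed value of the seed therefore does at least as well.

\subsection{Proof of~\eqref{eq:delta}}

The real and imaginary parts of $g$ are independent, with variance $1/2$ each. So $\delta_b$ equals the average conditional variance of a standard real Gaussian over its $b$ equally likely intervals.

Conditioning a standard Gaussian on an interval leaves a variance of at most $1$~\cite{BL}. If the interval has length $\ell$, the variance is also at most $\ell^2/4$, and hence at most $\min\{1,\ell^2/4\}\le\ell/2$. The two unbounded intervals contribute at most $2/b$ to $\delta_b$. By the Gaussian tail bound, the bounded intervals have total length at most $2\sqrt{2\ln b}$. They contribute at most $\sqrt{2\ln b}/b$.\qed

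\section{Proofs of Theorems~\ref{thm:conv} and~\ref{thm:add}}\label{app:conv}

\subsection{A Useful Lemma}

We use the following bound~\cite[Ch.~6]{AS}. If ${\bf B}$ is a $k\times\ell$ matrix with i.i.d.\ $\CN(0,1)$ entries, then
\begin{equation}\label{eq:tail}
\Pr\{\|{\bf B}\|>\sqrt k+\sqrt\ell+u\}\le e^{-u^2}\qquad\text{for all }u>0 .
\end{equation}

\begin{lemma}\label{lem:pc}
Let $\alpha>0$, and let $\zeta_t$ and $p_t$, $t\in[\tau]$, be nonnegative random variables with any joint law. Suppose that $\Pr\{\zeta_t>\alpha+u\}\le e^{-u^2}$ for all $t$ and $u>0$, and that $\sum_t\Eb\{p_t\}\le\tau P$. Then
\[
\frac1\tau\sum_{t=1}^\tau\Eb\Big\{\ln\Big(1+\frac{\zeta_t^2p_t}{K}\Big)\Big\}\le\ln\Big(1+\frac{\alpha^2P}{K}\Big)+\frac{\sqrt\pi}{\alpha}.
\]
\end{lemma}
\begin{proof}
We have $1+\zeta_t^2p_t/K\le(1+\alpha^2p_t/K)\max\{1,\zeta_t^2/\alpha^2\}$. Taking logarithms gives
\[
\ln\Big(1+\frac{\zeta_t^2p_t}{K}\Big)\le\ln\Big(1+\frac{\alpha^2p_t}{K}\Big)+\frac{2}{\alpha}\max\{0,\zeta_t-\alpha\}.
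\]
Apply Jensen's inequality to the first term. For the second, use $\Eb\{\max\{0,\zeta_t-\alpha\}\}\le\int_0^\infty e^{-u^2}du=\sqrt\pi/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}

Consider codes that achieve a rate $R$, and fix a demand. The channels are independent of the files, the caches and the seed. Fano's inequality and the Gaussian maximum-entropy bound give
\begin{align}
H(W_{d_k}|Z_k,\omega)&\le I\big(W_{d_k};y_k(1),\dots,y_k(\tau)\,\big|\,Z_k,\omega,\Hs\big)+o(\tau)\notag\\
&\le\sum\nolimits_t\big[h(y_k(t)\,|\,\Hs)-h(z_k(t))\big]+o(\tau)\notag\\
&\le\sum\nolimits_t\Eb\Big\{\ln\Big(1+\Eb\big\{|{\bf h}_k^T(t){\bf x}(t)|^2\,\big|\,\Hs\big\}\Big)\Big\}+o(\tau).\label{eq:fano}
\end{align}
Causality of the encoder is not used here.

Put $p_t=\Eb\{\|{\bf x}(t)\|^2\,|\,\Hs\}$. The conditional received powers in~\eqref{eq:fano}, summed over $k$, are at most $\|{\bf H}(t)\|^2p_t$. Average~\eqref{eq:fano} over $k$ and use the concavity of the logarithm. Then apply Lemma~\ref{lem:pc} with $\zeta_t=\|{\bf H}(t)\|$ and $\alpha=\sqrt K+\sqrt L$, which~\eqref{eq:tail} permits. If $U$ denotes the right-hand side of~\eqref{eq:conv}, we obtain
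\begin{equation}\label{eq:avg}
\frac1K\sum\nolimits_kH(W_{d_k}|Z_k,\omega)\le\tau U+o(\tau).
\end{equation}

Now average~\eqref{eq:avg} over the $N$ demands obtained by adding a constant to every $d_k$ modulo $N$. These demands have distinct requests if ${\bf d}$ does, and each user requests each file exactly once. For every $k$,
\[
\frac1N\sum\nolimits_{i=1}^NH(W_i|Z_k,\omega)\ge\frac1NH(W_1,\dots,W_N|Z_k,\omega)\ge(1-\gamma)F\ln2 .
\]
Hence $(1-\gamma)F\ln2\le\tau U+o(\tau)$, and so $(1-\gamma)R\le U$.\qed

\subsection{Proof of Theorem~\ref{thm:add}}

Fix distinct requests, and give user $k$ every file except $W_{d_k}$. The remaining entropy of $W_{d_k}$ is at least $(1-\gamma)F\ln2$. The user can now subtract the contribution of every ${\bf x}_\Tc(t)$ with $k\notin\Tc$. The other components are uncorrelated given $\Hs$, so the argument in~\eqref{eq:fano} gives
\[
(1-\gamma)F\ln2\le\sum_t\Eb\Big\{\ln\Big(1+\sum_{\Tc\ni k}\Eb\big\{|{\bf h}_k^T(t){\bf x}_\Tc(t)|^2\,\big|\,\Hs\big\}\Big)\Big\}+o(\tau).
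\]

Let ${\bf H}_\Tc(t)$ consist of the rows of ${\bf H}(t)$ indexed by $\Tc$, and let $\zeta_t=\max_{|\Tc|=g}\|{\bf H}_\Tc(t)\|$. This also bounds the norm for every smaller set. The inner sums above, added over $k$, equal
\[
\sum_\Tc\Eb\big\{\|{\bf H}_\Tc(t){\bf x}_\Tc(t)\|^2\,\big|\,\Hs\big\}\le\zeta_t^2\sum_\Tc\Eb\big\{\|{\bf x}_\Tc(t)\|^2\,\big|\,\Hs\big\}=\zeta_t^2p_t .
\]
By~\eqref{eq:tail} and a union bound over the $\binom Kg$ sets, $\Pr\{\zeta_t>\alpha_g+u\}\le e^{-u^2}$. Averaging over $k$, using concavity and applying Lemma~\ref{lem:pc} proves~\eqref{eq:add}.\qed

\section{The Cacheless Limit}\label{app:zero}

We show that $\Cc(0)\to C_0(\beta,P)$ when $N\ge K$ and $L/K\to\beta\in(0,\infty)$. For a nonnegative diagonal $K\times K$ matrix ${\bf Q}$, let
\[
\Phi({\bf Q})=\ln\det({\bf I}_L+{\bf H}^H{\bf QH}).
\]
The ergodic sum capacity of the cacheless channel is the supremum of $\Eb\{\Phi({\bf Q})\}$ over policies ${\bf Q}={\bf Q}({\bf H})$ with $\Eb\{{\rm Tr}\,{\bf Q}\}\le P$~\cite{VJG,VT,MZC}. By symmetry and time sharing, it equals $K\Cc(0)$. For ${\bf Q}_0=(P/K){\bf I}_K$, it is known that $\Eb\{\Phi({\bf Q}_0)\}/K\to C_0(\beta,P)$~\cite{VS,TV}. It remains to show that no policy does better in the limit.

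The derivative of $\Phi$ at ${\bf Q}_0$ with respect to the $k$-th diagonal entry is
\[
\psi_k=\frac{e_k}{1+Pe_k/K},\qquad e_k={\bf h}_k^T\Big({\bf I}_L+\frac PK{\bf H}_{-k}^H{\bf H}_{-k}\Big)^{-1}{\bf h}_k^*,
\]
where ${\bf H}_{-k}$ is ${\bf H}$ without row $k$. The inverse matrix has norm at most one and is independent of ${\bf h}_k$. Given this matrix, $e_k$ is a sum of $L$ independent unit-mean exponential variables with weights in $[0,1]$. Bernstein's inequality and a union bound show that $e_k$ differs from the trace of this matrix by $o(K)$ in probability, uniformly in $k$.

By eigenvalue interlacing, that trace is within $1$ of ${\rm Tr}\{({\bf I}_L+\frac PK{\bf H}^H{\bf H})^{-1}\}$. The latter, divided by $K$, converges in probability to a positive constant by the Mar\v{c}enko--Pastur theorem. Hence there is a constant $\psi>0$ such that, for every $\varepsilon>0$, the event
\[
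\mathcal B=\Big\{\max_k|\psi_k/K-\psi|>\varepsilon\Big\}
\]
has probability $\eta\to0$.

Outside $\mathcal B$, the concavity of $\Phi$ gives
\[
\Phi({\bf Q})/K\le\Phi({\bf Q}_0)/K+(\psi+\varepsilon)\,{\rm Tr}\,{\bf Q}-(\psi-\varepsilon)P .
\]
On $\mathcal B$, we use
\[
\Phi({\bf Q})/K\le\ln\big(1+\|{\bf H}\|^2\,{\rm Tr}\,{\bf Q}/K\big)\le\sqrt{{\rm Tr}\,{\bf Q}}+\|{\bf H}\|/\sqrt K,
\]
where the last step follows from $\ln(1+xy)\le\ln(1+x)+\ln(1+y)$ and $\ln(1+x)\le\sqrt x$. By the Cauchy--Schwarz inequality and~\eqref{eq:tail}, the event $\mathcal B$ contributes $O(\sqrt\eta)$ to the expectation, uniformly over policies. Therefore
\[
\Eb\{\Phi({\bf Q})\}/K\le\Eb\{\Phi({\bf Q}_0)\}/K+2\varepsilon P+o(1).
\]
Letting $\varepsilon\to0$ completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{MN} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

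\bibitem{multiserver} S.~P. Shariatpanahi, S.~A. Motahari, and B.~H. Khalaj, ``Multi-server coded caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~12, 2016.

\bibitem{NMA} N.~Naderializadeh, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Fundamental limits of cache-aided interference management,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~5, 2017.

\bibitem{HND} J.~Hachem, U.~Niesen, and S.~Diggavi, ``Degrees of freedom of cache-aided wireless interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~7, 2018; arXiv:1606.03175.

\bibitem{Ngo} K.-H. Ngo, S.~Yang, and M.~Kobayashi, ``Scalable content delivery with coded caching in multi-antenna fading channels,'' \emph{IEEE Trans. Wireless Commun.}, vol.~17, no.~1, 2018; arXiv:1703.06538.

\bibitem{SCK} S.~P. Shariatpanahi, G.~Caire, and B.~H. Khalaj, ``Multi-antenna coded caching,'' in \emph{Proc. IEEE ISIT}, 2017; arXiv:1701.02979.

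\bibitem{Bergel} I.~Bergel and S.~Mohajer, ``Cache-aided communications with multiple antennas at finite SNR,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~36, no.~8, 2018; arXiv:1808.02780.

\bibitem{Tolli} A.~T\"olli, S.~P. Shariatpanahi, J.~Kaleva, and B.~H. Khalaj, ``Multi-antenna interference management for coded caching,'' \emph{IEEE Trans. Wireless Commun.}, vol.~19, no.~3, 2020; arXiv:1711.03364.

\bibitem{ZBE} H.~Zhao, A.~Bazco-Nogueras, and P.~Elia, ``Vector coded caching multiplicatively increases the throughput of realistic downlink systems,'' arXiv:2202.07047, 2022.

\bibitem{LE} E.~Lampiris and P.~Elia, ``Adding transmitters dramatically boosts coded-caching gains for finite file sizes,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~36, no.~6, 2018.

\bibitem{ZE} H.~Zhao and P.~Elia, ``Vector coded caching multiplicatively boosts MU-MIMO systems under practical considerations,'' arXiv:2601.14142, 2026.

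\bibitem{NGJV} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~10, 2012; arXiv:0901.4379.

\bibitem{Chor} B.~Chor, O.~Goldreich, E.~Kushilevitz, and M.~Sudan, ``Private information retrieval,'' \emph{J. ACM}, vol.~45, no.~6, 1998.

\bibitem{Shah} N.~B. Shah, K.~V. Rashmi, and K.~Ramchandran, ``One extra bit of download ensures perfectly private information retrieval,'' in \emph{Proc. IEEE ISIT}, 2014.

\bibitem{SunJafar} H.~Sun and S.~A. Jafar, ``Blind interference alignment for private information retrieval,'' in \emph{Proc. IEEE ISIT}, 2016.

\bibitem{Mesleh} R.~Y. Mesleh, H.~Haas, S.~Sinanovi\'c, C.~W. Ahn, and S.~Yun, ``Spatial modulation,'' \emph{IEEE Trans. Veh. Technol.}, vol.~57, no.~4, 2008.

\bibitem{Khandani} A.~K. Khandani, ``Media-based modulation: Converting static Rayleigh fading to AWGN,'' in \emph{Proc. IEEE ISIT}, 2014.

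\bibitem{Yan} Q.~Yan, M.~Cheng, X.~Tang, and Q.~Chen, ``On the placement delivery array design for centralized coded caching scheme,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~9, 2017.

\bibitem{TV} A.~M. Tulino and S.~Verd\'u, ``Random matrix theory and wireless communications,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~1, no.~1, 2004.

\bibitem{VS} S.~Verd\'u and S.~Shamai, ``Spectral efficiency of CDMA with random spreading,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~2, 1999.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, ``On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation,'' \emph{J. Funct. Anal.}, vol.~22, no.~4, 1976.

\bibitem{AS} G.~Aubrun and S.~J. Szarek, \emph{Alice and Bob Meet Banach}. American Mathematical Society, 2017.

\bibitem{VJG} S.~Vishwanath, N.~Jindal, and A.~Goldsmith, ``Duality, achievable rates, and sum-rate capacity of Gaussian MIMO broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.

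\bibitem{VT} P.~Viswanath and D.~N.~C. Tse, ``Sum capacity of the vector Gaussian broadcast channel and uplink--downlink duality,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~8, 2003.

\bibitem{MZC} M.~Mohseni, R.~Zhang, and J.~M. Cioffi, ``Optimized transmission for fading multiple-access and broadcast channels with multiple antennas,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~24, no.~8, 2006.

\end{thebibliography}

\end{document}
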